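\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,mathtools,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\compC}{\mathbb{C}}
\newcommand{\realR}{\mathbb{R}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\g}{\widetilde{g}}
\newcommand{\spaceV}{\mathcal{V}}
\newcommand{\one}{\mathrm{I}}
\newcommand{\two}{\mathrm{II}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Hard edge universality of Muttalib-Borodin ensembles\\ without a hard edge parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of D.~Wang's theorems on the hard edge of the Muttalib-Borodin ensembles with real parameter $\theta > 0$: the biorthogonal polynomials converge to Wright's generalized Bessel functions, and the correlation kernel converges to Borodin's kernel. We start from the vector Riemann-Hilbert problem, but construct no local parametrix at zero. A Liouville-type theorem and a normal family argument take its place. A single estimate then yields both families of polynomials, the norming constant and the kernel. It improves the known error terms, and it gives the limit of the kernel for every one-cut regular potential.
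\end{abstract}

\section{Introduction}

\subsection{The model and the goal}

Fix $\theta > 0$ and $\alpha > -1$. The Muttalib-Borodin ensemble \cite{Muttalib95}, \cite{Borodin99} is the law of $n$ points on $[0, \infty)$ with density proportional to
\begin{equation} \label{eq:ensemble}
  \prod_{i < j} (x_i - x_j)(x_i^{\theta} - x_j^{\theta}) \prod_{j = 1}^n w(x_j), \qquad w(x) = x^{\alpha} e^{-nV(x)}.
\end{equation}
The potential $V$ is always assumed to satisfy
\begin{equation} \label{eq:growth}
  V(x)/\log x \to +\infty \quad \text{as } x \to +\infty.
\end{equation}
Hard edge universality means that the limiting law of the smallest points depends on $V$ only through a scale factor. It was established in three stages.
\begin{itemize}
\item Borodin \cite{Borodin99} found the limit for $V(x) = x$.
\item General potentials were treated by Kuijlaars and Molag \cite{Kuijlaars-Molag19} for $\theta = 1/2$, by Molag \cite{Molag20} for integer $1/\theta$, and by Wang and Zhang \cite{Wang-Zhang22} for integer $\theta$.
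\item Wang \cite{Wang23} treated all real $\theta > 0$ by means of an operator-valued local parametrix.
\end{itemize}
Our goal is to prove the results of \cite{Wang23} by a simpler argument.

\subsection{Biorthogonal polynomials and the correlation kernel}

There are unique monic polynomials $p_j$ and $q_j$ of degree $j$, and numbers $\kappa_j > 0$, such that
\begin{equation} \label{eq:biorthogonal}
  \int_0^{\infty} p_j(x) q_k(x^{\theta}) w(x) dx = \kappa_j \delta_{j, k}.
\end{equation}
The ensemble \eqref{eq:ensemble} is determinantal, with correlation kernel
\begin{equation} \label{eq:kernel}
  K_n(x, y) = w(x) \sum_{j = 0}^{n - 1} \frac{p_j(x) q_j(y^{\theta})}{\kappa_j};
\end{equation}
see \cite{Borodin99} and \cite{Claeys-Romano14}. All these objects depend on $n$ through $w$.

\subsection{The one-cut regular condition}

The equilibrium measure $\mu$ is the probability measure on $[0, \infty)$ characterized by the Euler-Lagrange conditions (see \cite{Claeys-Romano14}): for some $\ell \in \realR$ and all $x \geq 0$,
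\begin{equation} \label{eq:EL}
  \int \log \lvert x - y \rvert d\mu(y) + \int \log \lvert x^{\theta} - y^{\theta} \rvert d\mu(y) - V(x) \leq \ell,
\end{equation}
with equality on the support of $\mu$. As in \cite{Kuijlaars-Molag19} and \cite{Wang23}, we call $V$ \emph{one-cut regular} if
\begin{itemize}
\item the support of $\mu$ is an interval $[0, b]$, and \eqref{eq:EL} is strict for $x > b$;
\item $\mu$ has a density $\psi$ that is continuous and positive on $(0, b)$, and for some $d_1, d_2 > 0$
  \begin{equation} \label{eq:psi}
    \psi(x) \sim d_1 x^{-\frac{1}{1 + \theta}} \quad \text{as } x \to 0_+, \qquad \psi(x) \sim d_2 (b - x)^{\frac12} \quad \text{as } x \to b_-.
  \end{equation}
\end{itemize}
A sufficient condition is
\begin{equation} \label{eq:convex}
  xV''(x) + V'(x) > 0, \qquad x > 0.
\end{equation}
This is shown in \cite{Kuijlaars-Molag19} for $\theta = 1/2$. We include a proof for all $\theta$ at the end of Section \ref{sec:proof}.

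\subsection{Statement of main results}

Wright's generalized Bessel function is
\begin{equation}
  J_{a_1, a_2}(z) = \sum_{j = 0}^{\infty} \frac{(-z)^j}{j! \, \Gamma(a_1 + j a_2)}.
\end{equation}
We set
\begin{gather}
  c = b \theta (1 + \theta)^{-1 - 1/\theta}, \qquad \rho = \frac{\pi d_1}{\theta \sin \frac{\pi}{1 + \theta}}, \qquad N = \theta (\rho n)^{1 + 1/\theta}, \label{eq:constants} \\
  C_n = \sqrt{2\pi} \, c^{\frac{2(\alpha + 1) - \theta}{2(1 + \theta)}} (\rho n)^{\frac{\alpha + 1}{\theta} - \frac12} e^{n \int \log x \, d\mu}, \qquad
  \widetilde{C}_n = \sqrt{2\pi} \, c^{\frac{\alpha + 1/2}{1 + 1/\theta}} (\theta \rho n)^{\alpha + \frac12} e^{n \theta \int \log x \, d\mu}. \label{eq:Cn}
\end{gather}

\begin{theorem} \label{thm:pq}
  Let $\theta > 0$ and $\alpha > -1$, and let $V$ be real analytic on $[0, \infty)$ and one-cut regular. As $n \to \infty$, uniformly for $z$ in compact subsets of $\compC$,
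  \begin{align}
    e^{-n(V(z/N) - V(0))} p_n(z/N) = {}& (-1)^n C_n \left( J_{\frac{\alpha + 1}{\theta}, \frac{1}{\theta}}(z) + \bigO(n^{-1}) \right), \label{eq:p} \\
    q_n(z/N^{\theta}) = {}& (-1)^n \widetilde{C}_n \left( J_{\alpha + 1, \theta}(z) + \bigO(n^{-1}) \right). \label{eq:q}
  \end{align}
\end{theorem}

\begin{lemma} \label{lem:kappa}
  Under the same assumptions, $\kappa_n = 2\pi \theta^{-1/2} c^{\alpha + 1} e^{n\ell} (1 + \bigO(n^{-1}))$.
\end{lemma}

\begin{theorem} \label{thm:kernel}
  Under the same assumptions, and in particular for every real analytic $V$ that satisfies \eqref{eq:growth} and \eqref{eq:convex},
  \begin{equation} \label{eq:limit_kernel}
    \frac{1}{N} K_n \left( \frac{x}{N}, \frac{y}{N} \right) = x^{\alpha} \left( \theta \int_0^1 J_{\frac{\alpha + 1}{\theta}, \frac{1}{\theta}}(xu) J_{\alpha + 1, \theta}((yu)^{\theta}) u^{\alpha} du + \bigO(n^{-1}) \right),
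  \end{equation}
  uniformly for $x, y$ in bounded subsets of $(0, \infty)$.
\end{theorem}

\begin{rmk}
  These statements contain Theorem 1.1, Lemma 1.2 and Theorem 1.3 of \cite{Wang23}. Indeed, replace $z$ by $\theta z$ in \eqref{eq:p} and by $(\theta z)^{\theta}$ in \eqref{eq:q}, and note that the exponential factor in \eqref{eq:p} is $1 + \bigO(n^{-1/\theta})$. The errors in \cite{Wang23} are $\bigO(n^{-1/\max(3, 2\theta + 1)})$ for the polynomials and at best $\bigO(n^{-2/3})$ for $\kappa_n$. The kernel is treated there under \eqref{eq:convex} and without a rate. (As printed, \cite[Theorem 1.3]{Wang23} says $\theta \in \mathbb{N}$, although its proof concerns all $\theta > 0$, and it omits the factor $x^{\alpha}$ that comes from \eqref{eq:kernel}.)
\end{rmk}

\subsection{Related results}

\paragraph{The vector Riemann-Hilbert approach}

The Riemann-Hilbert (RH) problem for $p_n$ and the conformal map in Section \ref{subsec:global} are due to Claeys and Romano \cite{Claeys-Romano14}. The reduction of such a problem to a scalar one goes back to Claeys and Wang \cite{Claeys-Wang14}. The global parametrix, the lens and the Airy analysis at $b$ were worked out for our model in \cite{Wang-Zhang22}, and we use them in a different notation. From \cite{Wang23} we take the local variable $z^{\theta/(1 + \theta)}$, the special function of Section \ref{subsec:special}, and the idea of studying a space of local solutions through a contour pairing that does not depend on the radius. Everything that we need from these analyses is proved below. For later work on the hard to soft edge transition and on exactly solvable deformations, see \cite{Wang-Xu25} and \cite{Claeys-Zhang26}.

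\paragraph{Methods from other problems}

Piorkowski \cite{Piorkowski19} showed, for orthogonal polynomials, that explicit local parametrices can be avoided when an a priori bound on the solution is known. Deriving a priori bounds from a Liouville theorem by rescaling is a standard device for elliptic equations \cite{Gidas-Spruck81}. Estimates for $\bar{\partial}$ were brought into the steepest-descent method by McLaughlin and Miller \cite{McLaughlin-Miller06}.

\subsection{Novelty of the paper}

A local parametrix describes all solutions of the RH problem near $0$. For irrational $\theta$, this leads in \cite{Wang23} to four infinite families of Fox H-functions, to proofs of their biorthogonality and completeness, and to a small norm theory for operator-valued jumps on shrinking circles. The analysis is done once for $p_n$ and once for $q_n$. The kernel is then found by summing \eqref{eq:kernel}, which requires uniform asymptotics along a family of potentials and an identity for their equilibrium measures.

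We compare the true solution with just one explicit solution of the limiting problem. The Cauchy-Pompeiu formula shows that if the difference is much larger than $1/n$, then it is concentrated at the microscopic scale near $0$. After normalization it converges to a nonzero solution of the limiting problem that is small at infinity. Proposition \ref{prop:Liouville} says that there is no such solution. The price of arguing by contradiction is that the constants in our error terms are not explicit.

The same estimate applies directly to the kernel, since $K_n(\cdot, y)/w$ solves the RH problem with one added pole. It also covers $q_n$, since we work in a class of potentials that is stable under $x \mapsto x^{\theta}$.

\subsection{Organization of this paper}

Section \ref{sec:preliminary} introduces the special function, the $g$-functions and the global parametrix. Section \ref{sec:space} studies the limiting problem at $0$. Section \ref{sec:analysis} proves the main estimate, and Section \ref{sec:proof} deduces the results above.

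\section{Preliminary definitions} \label{sec:preliminary}

We write
\begin{equation}
  a = \alpha + 1, \qquad \sigma = 1 + \frac{1}{\theta}, \qquad \omega = \frac{\pi}{1 + \theta}.
\end{equation}
The letters $C$ and $\gamma$ stand for large and small positive constants that do not depend on $n$. The variable $z$ lies on the Riemann surface of the logarithm. Its conjugate $\bar{z}$ has the same modulus and the opposite argument, and $F^*(z) := \overline{F(\bar{z})}$. We use the sectors
\begin{equation}
  S_+ = \{ 0 \leq \arg z \leq \pi \}, \qquad S_- = \{ -\pi/\theta \leq \arg z \leq 0 \}, \qquad S = S_+ \cup S_-,
\end{equation}
and the Cauchy kernel
\begin{equation}
  k(z, x) = \frac{\theta}{2\pi i} \frac{z^{\theta}}{z^{\theta} - x^{\theta}}.
\end{equation}

Adding a constant to $V$ does not affect our statements, so we take $V(0) = 0$. Until the end of Section \ref{sec:analysis} we allow slightly more general potentials. We assume that $V$ is one-cut regular, is real analytic on $(0, \infty)$, and satisfies
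\begin{equation} \label{eq:class}
  V(x) = V_1(x) + V_2(x^{\theta}) \quad \text{for small } x,
\end{equation}
where $V_1$ and $V_2$ are real analytic at $0$ and vanish there.

\subsection{A special function} \label{subsec:special}

For $\beta \in \realR$ and $v > 0$, let
\begin{equation}
  E_{\beta}(v) = \int_0^{\infty} t^{\beta - 1} e^{-t - v t^{-1/\theta}} dt.
\end{equation}
Up to a change of variables, this is Kr\"atzel's function. The following facts are classical (cf.~\cite{Braaksma64}, \cite{Kilbas-Saxena-Trujillo06}).

\begin{lemma} \label{lem:E}
  $E_{\beta}$ extends analytically to the Riemann surface of the logarithm, and has the following properties.
  \begin{enumerate}[label=\emph{(\alph*)}]
  \item As $v \to 0$ with bounded argument, $E_{\beta}(v) = \bigO(\lvert v \rvert^{-u_0})$ for every $u_0 > \max(0, -\beta\theta)$. If $\beta > 0$, then $E_{\beta}(v) \to \Gamma(\beta)$.
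  \item For every $a > 0$,
    \begin{align}
      e^{\pi i a/\theta} E_{1 - a/\theta}(e^{\pi i/\theta} z) - e^{-\pi i a/\theta} E_{1 - a/\theta}(e^{-\pi i/\theta} z) = {}& 2\pi i J_{a/\theta, 1/\theta}(z), \label{eq:connection1} \\
      E_{a/\theta}(e^{-\pi i} z) - E_{a/\theta}(e^{\pi i} z) = {}& 2\pi i \theta z^a J_{a + 1, \theta}(z^{\theta}). \label{eq:connection2}
    \end{align}
  \item As $\zeta \to \infty$ with $\lvert \arg \zeta \rvert \leq \pi$,
    \begin{equation} \label{eq:E_infty}
      E_{\beta}(\theta \zeta^{\sigma}) = \sqrt{2\pi/\sigma} \, \zeta^{\beta - 1/2} e^{-(1 + \theta)\zeta} (1 + \bigO(\zeta^{-1})).
    \end{equation}
  \end{enumerate}
\end{lemma}

\begin{proof}
  By Fubini's theorem,
  \begin{equation} \label{eq:Mellin}
    \int_0^{\infty} E_{\beta}(v) v^{u - 1} dv = \Gamma(u) \Gamma(\beta + u/\theta), \qquad \Re u > \max(0, -\beta\theta).
  \end{equation}
  Hence $E_{\beta}(v) = \frac{1}{2\pi i} \int \Gamma(u) \Gamma(\beta + u/\theta) v^{-u} du$ along $\Re u = u_0$. Bend this line into a loop in $\Re u \leq u_0$ that encloses the poles and begins and ends at $-\infty$. By Stirling's formula the integral now converges for every $\arg v$. This gives the continuation and the bound in (a). If $\beta > 0$, the rightmost pole is $u = 0$, with residue $\Gamma(\beta)$, which gives the limit. By the reflection formula for $\Gamma$, the left-hand sides in (b) are the loop integrals
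  \[
    \int \frac{\Gamma(u)}{\Gamma((a - u)/\theta)} z^{-u} du \qquad \text{and} \qquad \int \frac{\Gamma((a + u)/\theta)}{\Gamma(1 - u)} z^{-u} du,
  \]
  and we obtain (b) by summing residues.

  For (c), let $F(\tau) = e^{\theta\tau} + \theta e^{-\tau}$, and for $u > 0$ let $\tau_-(u) < 0 < \tau_+(u)$ solve $F(\tau) = 1 + \theta + u$. For $\zeta > 0$ the substitution $t = \zeta e^{\theta\tau}$ gives
  \[
    E_{\beta}(\theta\zeta^{\sigma}) = \theta \zeta^{\beta} e^{-(1 + \theta)\zeta} \int_0^{\infty} e^{-\zeta u} B(u) du, \qquad B = e^{\beta\theta\tau_+} \tau_+' - e^{\beta\theta\tau_-} \tau_-'.
  \]
  Near $0$, the $\tau_{\pm}$ are the values of one power series at $\pm\sqrt{u}$, and $B(u) = (\theta(1 + \theta)u/2)^{-1/2}(1 + \bigO(u))$. For complex $\tau$ we have $F = (1 + \theta) e^{-\tau} + F'/\theta = (1 + \theta) e^{\theta\tau} - F'$, and one of $e^{-\tau}$, $e^{\theta\tau}$ has modulus at most $1$. Thus $\lvert F' \rvert \geq \min(1, \theta)(\lvert F \rvert - 1 - \theta)$. In a sector $\lvert \arg u \rvert \leq \pi/2 + \gamma$ with $\gamma$ small, and outside a small disk, this yields the a priori bound $\lvert \tau_{\pm}' \rvert = 1/\lvert F'(\tau_{\pm}) \rvert \leq C/\lvert u \rvert$. So $\tau_{\pm}$ and $B$ continue analytically to the sector, and $B$ grows at most polynomially. Rotating the ray of integration and applying Watson's lemma, we get \eqref{eq:E_infty}.
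\end{proof}

The variable $\zeta = \zeta(z) = (e^{\pi i/\theta} z/\theta)^{1/\sigma}$ satisfies $\arg \zeta = \omega + \sigma^{-1} \arg z$, and it maps $S$ onto $0 \leq \arg \zeta \leq \pi$. We define
\begin{equation} \label{eq:W0}
  W_0(z) = -i \theta^a (2\pi\sigma)^{-1/2} \zeta^{a + 1/2} e^{-(1 + \theta)\zeta}, \qquad m_0 = W_0^*/W_0.
\end{equation}
Then
\begin{equation} \label{eq:m0}
  \lvert m_0(z) \rvert = \exp \left( -2(1 + \theta) \lvert \zeta \rvert \sin \omega \, \sin \frac{\arg z}{\sigma} \right).
\end{equation}
In particular, $\lvert m_0 \rvert \leq 1$ on $S_+$ and $\lvert m_0 \rvert \geq 1$ on $S_-$.

\subsection{Properties of the $g$-functions}

Let
\begin{equation}
  g(z) = \int \log(z - x) d\mu(x), \quad z \in S_+, \qquad \g(z) = \int \log(z^{\theta} - x^{\theta}) d\mu(x), \quad z \in S_-,
\end{equation}
with principal logarithms in the interiors. Both are continuous up to the boundary, including $0$, because $\mu$ and its image under $x \mapsto x^{\theta}$ have densities in $L^p$ for some $p > 1$. Near the positive axis in $S_+$ we put $\phi = g + \g^* - V - \ell$. By \eqref{eq:EL}, $\phi < 0$ on $(b, \infty)$, and for $0 < x \leq b$
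\begin{equation} \label{eq:g_boundary}
  g(x) + \g(x) = V(x) + \ell, \qquad \Im g(x) = \pi \mu([x, b]), \qquad \phi(x) = 2\pi i \mu([x, b]).
\end{equation}
For small $z$, we put $\Phi = g - V_1$ on $S_+$ and $\Phi = \ell - \g + V_2(z^{\theta})$ on $S_-$.

\begin{prop} \label{prop:g} \hfill
  \begin{enumerate}[label=\emph{(\alph*)}]
  \item $\Phi$ is analytic at $0$ in $t = (e^{\pi i/\theta} z)^{1/\sigma}$, and $\Phi = \pi i + \int \log x \, d\mu - (1 + \theta) \rho t + \bigO(t^2)$.
  \item Given $\delta \in (0, b)$, we have $\Re \phi(z) \geq \gamma \lvert z \rvert^{1/\sigma} \arg z$ for $\lvert z \rvert \leq b - \delta$ and $0 \leq \arg z \leq \gamma$. Also $\phi(x) \leq -\gamma \log(2 + x)$ for $x \geq b + \delta$.
  \item There are functions $\xi = \xi^*$ and $h = h^*$, analytic at $b$, with $\xi(b) = 0$ and $\xi'(b) > 0$, such that $g - V = h - \frac23 \xi^{3/2}$ near $b$ in $S_+$.
  \end{enumerate}
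\end{prop}

\begin{proof}
  (a) By \eqref{eq:g_boundary} and Morera's theorem, $\Phi$ is analytic in an upper half-disk in $t$. It is continuous up to the diameter, where $\Im \Phi = \pi$. By reflection, $\Phi - \pi i$ is a power series in $t$ with real coefficients. For $z = x > 0$ we have $\Im t = x^{1/\sigma} \sin \omega$ and $\Im \Phi - \pi = -\pi\mu([0, x]) \sim -\pi d_1 \sigma x^{1/\sigma}$. This determines the linear coefficient.

  (b) Near $0$ we have $\phi = \Phi - \Phi^*$, and $\phi$ is imaginary on $(0, b)$. By (a) and reflection, $\phi$ is an analytic function of $u = z^{1/\sigma}$ near $[0, b^{1/\sigma})$. On that interval $i \, d\phi/du = 2\pi\sigma x^{1/(1 + \theta)} \psi(x)$, which is positive, also at $0$. The first bound follows from the Cauchy-Riemann equations. The second follows from $\phi < 0$ and \eqref{eq:growth}.

  (c) The functions $h = g - V - \phi/2$ and $(z - b)^{1/2} \phi$ are continuous and real on the real axis near $b$, so they are analytic at $b$. By \eqref{eq:psi} and \eqref{eq:g_boundary}, the second equals $-\frac{4\pi}{3} d_2 (z - b)^2 (1 + \bigO(z - b))$. Take $\xi = (-\frac34 \phi)^{2/3}$.
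\end{proof}

\subsection{The conformal map and the global parametrix} \label{subsec:global}

For $\Im s > 0$, with principal branches, let
\begin{equation} \label{eq:map}
  z = c s^{\sigma} (s - 1)^{-1/\theta}, \qquad \text{so that} \qquad \frac{d \log z}{ds} = \frac{s - \sigma}{s(s - 1)}.
\end{equation}
The intervals $(-\infty, 0)$ and $(0, 1)$ go to the rays $\arg z = \pi$ and $\arg z = -\pi/\theta$. Each of $(1, \sigma)$ and $(\sigma, \infty)$ goes to $(b, \infty)$. Thus $\log z$ is the Schwarz-Christoffel map onto a slit strip, and \eqref{eq:map} maps the upper half-plane conformally onto the interior of $S$ slit along $[b, \infty)$. The points $s = 0$ and $s = \sigma$ correspond to $z = 0$ and $z = b$. The points $s = \infty$ and $s = 1$ correspond to infinity in $S_+$ and in $S_-$, respectively.

We regard functions on the slit sector as functions of $s$. Those that are real for real $s$ are extended to $\Im s < 0$ by reflection, and subsets of the slit sector are joined with their mirror images. The symbol $*$ always refers to the variable $z$. The global parametrix is
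\begin{equation} \label{eq:W}
  W = \Pi \times
  \begin{cases}
    e^{n(g - V)} & \text{on } S_+, \\
    e^{n(\ell - \g)} & \text{on } S_-,
  \end{cases}
  \qquad \text{where} \qquad \Pi = \frac{c^a s^{a + 1/2}}{(s - \sigma)^{1/2}}.
\end{equation}
On $S_+$ we use $W$ only where $V$ is analytic. By \eqref{eq:g_boundary}, $W$ is analytic across $(0, b)$.

Near $0$, the variable in Proposition \ref{prop:g}(a) is $t = c^{1/\sigma} s (1 - s)^{-1/(1 + \theta)}$. Hence $\Pi = -i c^a \sigma^{-1/2} (c^{-1/\sigma} t)^{a + 1/2} (1 + \bigO(s))$. Since $\zeta(Nz) = \rho n t$, a comparison with \eqref{eq:Cn} and \eqref{eq:W0} gives, for $\lvert z \rvert \leq \gamma$,
\begin{equation} \label{eq:matching}
  e^{nV_2(z^{\theta})} W(z) = \Pi e^{n\Phi} = \lambda_n W_0(Nz) e^{\Lambda(z)}, \qquad \lambda_n = (-1)^n C_n N^{-a}, \qquad \lvert \Lambda \rvert \leq C(\lvert s \rvert + n \lvert s \rvert^2).
\end{equation}

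\section{The function space $\spaceV(r)$} \label{sec:space}

\subsection{Definition and compactness}

\begin{defn} \label{defn:V}
  For $0 < r \leq \infty$, $\spaceV(r)$ is the real vector space of pairs $(X, Y)$ such that
  \begin{enumerate}[label=(\roman*)]
  \item $X(z) = z^a f(z)$, where $f = f^*$ is analytic in the disk $\lvert z \rvert < r$;
  \item $Y$ is analytic near $S_- \cap \{ \lvert z \rvert < r \}$, with $2\Re Y = X$ on $\arg z = 0$ and $\Re Y = 0$ on $\arg z = -\pi/\theta$;
  \item $Y(z) \to 0$ as $z \to 0$ in $S_-$.
  \end{enumerate}
\end{defn}

The first boundary condition says that $X = Y + Y^*$. This identity and reflection in the ray $\arg z = -\pi/\theta$, used alternately, continue $Y$ to all values of $\arg z$.

Such pairs arise from Cauchy integrals. Let $X$ be analytic and $\bigO(\lvert z \rvert^a)$ for $0 < \lvert z \rvert \leq 2r$, $\lvert \arg z \rvert \leq \omega$, and real for $z > 0$. By Plemelj's formula, the integral
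\[
  \mathcal{C}X(z) = \int_0^{2r} k(z, x) X(x) \frac{dx}{x}, \qquad z \in S_-, \quad \lvert z \rvert \leq r,
\]
satisfies (ii). Fix $0 < \eta < \min(a, \theta)$. Replace the path by the segment $[0, 2r e^{i\omega}]$ followed by a circular arc. On the new path $\lvert z^{\theta} - x^{\theta} \rvert \geq \gamma(\lvert z \rvert^{\theta} + \lvert x \rvert^{\theta})$, so $\lvert k(z, x) \rvert \leq C \lvert z/x \rvert^{\eta}$. Therefore
\begin{equation} \label{eq:Cauchy_bound}
  \lvert \mathcal{C}X(z) \rvert \leq C \lvert z \rvert^{\eta} \sup \lvert x^{-a} X(x) \rvert,
\end{equation}
with $C$ depending on $r$ but not on $X$.

\begin{lemma} \label{lem:compact}
  Let $(X_n, Y_n) \in \spaceV(r_n)$ with $r_n \to \infty$. Suppose that for every large $r$, the functions $X_n$ on $S_+ \cap \{ \lvert z \rvert = r \}$ and $Y_n$ on $S_- \cap \{ \lvert z \rvert = r \}$ stay bounded as $n \to \infty$. Then a subsequence converges to an element of $\spaceV(\infty)$, uniformly on bounded subsets of $S$.
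\end{lemma}

\begin{proof}
  By the maximum principle, $z^{-a} X_n$ stays bounded on every disk. Fix a large $r$. The function $i(Y_n - \mathcal{C}X_n)$ is real on both boundary rays of $S_-$ and tends to $0$ at $0$. By reflection it is an analytic function of $z^{\theta}$ in the disk of radius $r^{\theta}$, and it vanishes at the centre. Schwarz's lemma and \eqref{eq:Cauchy_bound} give $\lvert Y_n \rvert \leq C \lvert z \rvert^{\eta}$ on $S_- \cap \{ \lvert z \rvert \leq r \}$. The continuation formulas extend this bound to every sector, and Montel's theorem applies.
\end{proof}

\subsection{Two model solutions}

The first model corresponds to $p_n$ and the second to $K_n$. Let
\begin{equation}
  X_{\one}(z) = z^a J_{a/\theta, 1/\theta}(z), \qquad Y_{\one}(z) = \frac{1}{2\pi i} v^a E_{1 - a/\theta}(v), \qquad v = e^{\pi i/\theta} z = \theta\zeta^{\sigma}.
\end{equation}
Fix $y_0 > 0$, and for $0 < y \leq y_0$ let
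\begin{equation}
  (X_{\two}, Y_{\two})(z) = \theta \int_0^1 (X_{\one}, Y_{\one})(uz) J_{a, \theta}((uy)^{\theta}) \frac{du}{u} - (0, k(z, y)).
\end{equation}

\begin{lemma} \label{lem:model}
  The pairs $(X_{\one}, Y_{\one})$ and $(X_{\two}, Y_{\two} + k(\cdot, y))$ belong to $\spaceV(\infty)$. As $z \to \infty$ in $S_+$ for $X$, and in $S$ for $Y$, uniformly in $y$,
  \begin{equation} \label{eq:model_infty}
    X_{\one}, Y_{\one} = W_0 (1 + \bigO(\zeta^{-1})), \qquad X_{\two}, Y_{\two} = \bigO(\zeta^{-1} W_0).
  \end{equation}
\end{lemma}

\begin{proof}
  Lemma \ref{lem:E}(a) gives $Y_{\one} = \bigO(\lvert z \rvert^{\eta})$ at $0$, and \eqref{eq:connection1} says that $X_{\one} = Y_{\one} + Y_{\one}^*$. This proves the first assertion. Since $k(\cdot, y)^* = -k(\cdot, y)$, both models satisfy $X = Y + Y^*$. The estimate for $Y_{\one}$ holds for $\lvert \arg \zeta \rvert \leq \pi$ by \eqref{eq:E_infty}.

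  For $v > y$ we may integrate the series of $J_{a, \theta}$ term by term. By \eqref{eq:Mellin},
  \[
    \theta \int_0^{\infty} Y_{\one}(uz) J_{a, \theta}((uy)^{\theta}) \frac{du}{u} = \frac{\theta}{2\pi i} \sum_{j = 0}^{\infty} (-1)^j (y/v)^{j\theta} = k(z, y).
  \]
  So $Y_{\two}$ is minus the integral over $u > 1$. With $z' = uz$ and $\zeta' = \zeta(z')$, this reads
  \[
    Y_{\two}(z) = -(1 + \theta) \int_{\zeta}^{\infty} Y_{\one}(z') J_{a, \theta} \left( y^{\theta} (\zeta'/\zeta)^{1 + \theta} \right) \frac{d\zeta'}{\zeta'}.
  \]
  By Stirling's formula, the factor $J_{a, \theta}$ is $\bigO(e^{C \lvert \zeta'/\zeta \rvert})$. For large $\zeta$ we can therefore integrate along $\zeta' = \zeta + t e^{\pi i/4}$, $t \geq 0$, and the formula then extends analytically to $0 \leq \arg \zeta \leq \pi$. On this path $\lvert \zeta' \rvert \geq \lvert \zeta \rvert/\sqrt{2}$, so the integrand is at most $C \lvert W_0(z)/\zeta \rvert e^{-\gamma t}$. This proves the estimate for $Y_{\two}$, and reflection extends it to $\lvert \arg \zeta \rvert \leq \pi$.

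  For $z \in S_+$, both $z$ and $\bar{z}$ lie in this range. Hence $X_{\two} = \bigO(\zeta^{-1} W_0)$ and $X_{\one} = W_0(1 + m_0 + \bigO(\zeta^{-1}))$. By \eqref{eq:m0}, $m_0$ is exponentially small on each subsector $\epsilon \leq \arg z \leq \pi$ with $\epsilon > 0$ fixed. The estimate for $X_{\one}$ in \eqref{eq:model_infty} is meant, and will be used, only on such subsectors.
\end{proof}

\subsection{A Liouville-type theorem}

\begin{prop} \label{prop:Liouville}
  Let $(X, Y) \in \spaceV(\infty)$. If $X = o(W_0)$ uniformly in $S_+$ and $Y = o(W_0)$ uniformly in $S_-$ as $z \to \infty$, then $X = Y = 0$.
\end{prop}

\begin{proof}
  Suppose $X \neq 0$. Write $X = z^{a'} f$ with $a' \geq a$, $f$ entire and $f(0) \neq 0$. Define
  \[
    \widetilde{Y}(z) = i z^{-a'} E_{a'/\theta}(e^{-\pi i} z), \qquad \widetilde{X} = \widetilde{Y} + \widetilde{Y}^* = -2\pi\theta J_{a' + 1, \theta}(z^{\theta}),
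  \]
  where we used \eqref{eq:connection2}. Consider
  \[
    I(r) = \Im \int_0^{\pi} (X \widetilde{Y})(r e^{i\varphi}) d\varphi + \Im \int_{-\pi/\theta}^0 (Y \widetilde{X})(r e^{i\varphi}) d\varphi.
  \]
  Since $r \partial_r = -i \partial_{\varphi}$ on analytic functions,
  \[
    -r I'(r) = \Re (X\widetilde{Y}) \Big\rvert_{\varphi = 0}^{\varphi = \pi} + \Re (Y\widetilde{X}) \Big\rvert_{\varphi = -\pi/\theta}^{\varphi = 0}.
  \]
  The product $X\widetilde{Y}$ is imaginary at $\varphi = \pi$, and $Y\widetilde{X}$ is imaginary at $\varphi = -\pi/\theta$. At $\varphi = 0$ both have real part $X\widetilde{X}/2$. So $I$ is constant. Letting $r \to 0$ and using Lemma \ref{lem:E}(a), we find $I = \pi f(0) \Gamma(a'/\theta) \neq 0$.

  On the other hand, $e^{-\pi i} z = \theta (e^{-\pi i} \zeta)^{\sigma}$. So \eqref{eq:E_infty} gives $\lvert \widetilde{Y} W_0 \rvert \leq C \lvert \zeta \rvert^{a - a'} \leq C$ for large $\zeta$ with $0 \leq \arg \zeta \leq 2\pi$. Since $\lvert m_0 \rvert \geq 1$ on $S_-$, also $\lvert \widetilde{X} W_0 \rvert \leq C$ there. Hence $I(r) \to 0$ as $r \to \infty$, a contradiction.

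  Thus $X = 0$, and by reflection $iY$ is an entire function of $z^{\theta}$. By \eqref{eq:W0}, the mean of $\log \lvert Y \rvert$ over a large circle is at most $C \log \lvert \zeta \rvert - (1 + \theta) \lvert \zeta \rvert \omega^{-1} \sin \omega$. This tends to $-\infty$, so $Y = 0$ by Jensen's formula.
\end{proof}

\section{Asymptotic analysis of the RH problem} \label{sec:analysis}

We treat two cases together. Each consists of a polynomial $p$, a signed measure $\nu$ and a model $(X_0, Y_0)$. We write $\iota$ for the coefficient of $x^n$ in $p$.
\begin{description}
\item[Case I.] $p = p_n$, $d\nu = p w \, dx$, $(X_0, Y_0) = (X_{\one}, Y_{\one})$ and $\iota = 1$.
\item[Case II.] $p = \lambda_n K_n(\cdot, y/N)/w$, $d\nu = p w \, dx - \lambda_n \delta_{y/N}$, $(X_0, Y_0) = (X_{\two}, Y_{\two})$ and $\iota = 0$. In this case we assume $V_2 = 0$, and all estimates are uniform in $y \in (0, y_0]$.
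\end{description}
In both cases \eqref{eq:biorthogonal} gives
\begin{equation} \label{eq:moments}
  \int x^{j\theta} d\nu(x) = 0, \qquad j = 0, \dotsc, n - 1.
\end{equation}
Let
\begin{equation}
  X(z) = z^a p(z) e^{-nV(z)}, \qquad Y(z) = \int k(z, x) d\nu(x) \quad (z \in S_-).
\end{equation}
The function $Y$ is imaginary on $\arg z = -\pi/\theta$. It continues analytically across the positive axis, apart from the pole at $y/N$ in Case II, and $X = Y + Y^*$ there. In Case I these properties and \eqref{eq:moments} amount to the RH problem of \cite{Claeys-Romano14}.

\subsection{Transforms of the RH problem}

Fix a small $\delta > 0$, so that \eqref{eq:class} and \eqref{eq:matching} hold for $\lvert z \rvert \leq 2\delta$, and so that $V$ and $h$ are analytic and $\xi$ is conformal for $\lvert z - b \rvert \leq 5\delta$. Then fix $\epsilon > 0$ small in terms of $\delta$. The sets
\begin{align*}
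  U_1 = {}& \{ z \in S_+ : \arg z > \epsilon \text{ or } \lvert z \rvert > b + \delta \} \cup \{ s = \infty \}, \\
  U_2 = {}& \{ z \in S : \lvert z \rvert < b - \delta, \ \arg z < 2\epsilon \} \cup \{ z \in S : \lvert z \rvert < b + 3\delta, \ \arg z < -\epsilon \}, \\
  U_3 = {}& \{ z \in S : \lvert z - b \rvert < 3\delta, \ \lvert \arg z \rvert < \pi/2 \}, \\
  U_4 = {}& \{ z \in S_- : \lvert z \rvert > b + 2\delta \} \cup \{ s = 1 \}
\end{align*}
form an open cover of the $s$-sphere minus $0$, by the convention of Section \ref{subsec:global}. The sets $U_1$ and $U_4$ are disjoint. Fix $r_0 > y_0$ so that the bounds \eqref{eq:model_infty} hold for $\lvert z \rvert \geq r_0$, and let $\Omega = \{ \lvert Nz \rvert \geq r_0 \}$. For a function $F_j$ on $U_j \cap \Omega$, we write $\lVert F_j \rVert$ for its supremum norm there. From now on $n$ is large.

We construct bounded analytic functions $R_j$ of $s \in U_j \cap \Omega$ that nearly agree on the overlaps. The first two are
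\begin{equation}
  R_1 = X/W = z^a p e^{-ng}/\Pi, \qquad R_2 = Y/W.
\end{equation}
The second expression defines $R_1$ on all of $U_1$. The argument of $\Pi$ is $\pi a$ on $(-\infty, 0)$, is $-\pi/2$ on $(0, \sigma)$, and is $0$ on $(\sigma, \infty)$. So $R_1$ and $R_2$ are real for real $s$, and their reflections are analytic. Since $\Pi \sim z^a$ as $s \to \infty$, we have $R_1(\infty) = \iota$. On the thin sector $U_1 \cap U_2 = \{ \lvert z \rvert < b - \delta, \ \epsilon < \arg z < 2\epsilon \}$, Proposition \ref{prop:g}(b) gives
\begin{equation} \label{eq:lens}
  R_1 - R_2 = m R_2^*, \qquad m = \frac{W^*}{W} = \frac{\Pi^*}{\Pi} e^{-n\phi}, \qquad \lvert m \rvert \leq C e^{-\gamma n \lvert s \rvert}.
\end{equation}

\paragraph{Around $b$}

Let $\mathcal{A}(t) = e^{-\pi i/3} \Ai(e^{2\pi i/3} t)$. We use the following facts \cite[Sections 9.2 and 9.7]{NIST10}. First, $\mathcal{A} + \mathcal{A}^* = \Ai$, and the Wronskian of $\mathcal{A}$ and $\mathcal{A}^*$ is a nonzero constant. Second, as $t \to \infty$ with $0 \leq \arg t \leq \pi - \gamma$,
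\begin{equation} \label{eq:Airy}
  \Ai(t) = \frac{t^{-1/4}}{2\sqrt{\pi}} e^{-\frac23 t^{3/2}} (1 + \bigO(t^{-3/2})), \qquad \Ai'(t) = -\frac{t^{1/4}}{2\sqrt{\pi}} e^{-\frac23 t^{3/2}} (1 + \bigO(t^{-3/2})),
\end{equation}
and the same formulas hold for $\mathcal{A}$ and $\mathcal{A}'$ when $\pi/2 \leq \arg t \leq 2\pi$.

Put $t = n^{2/3} \xi(z)$. There are unique analytic functions $u$ and $v$ in $\lvert z - b \rvert < 5\delta$ such that
\[
  e^{-nh} Y = u \mathcal{A}(t) + v \mathcal{A}'(t), \qquad e^{-nh} Y^* = u \mathcal{A}^*(t) + v (\mathcal{A}^*)'(t).
\]
Uniqueness gives $u = u^*$ and $v = v^*$, and the sum of the two equations is $e^{-nh} X = u \Ai(t) + v \Ai'(t)$. Take $0 \leq \arg \xi \leq 2\pi$ on the slit disk, so that $W = \Pi e^{nh} e^{-\frac23 t^{3/2}}$ by Proposition \ref{prop:g}(c). As functions of $s \in U_3$, $\xi^{1/2}$ is a conformal coordinate and $\Pi \xi^{1/4}$ is analytic and nonzero. Both are real for real $s$. Hence
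\begin{equation}
  R_3 = \frac{n^{-1/6} u - n^{1/6} v \xi^{1/2}}{2\sqrt{\pi} \, \Pi \xi^{1/4}}
\end{equation}
is analytic on $U_3$ and real for real $s$. The two terms of the numerator are its even and odd parts in $\xi^{1/2}$, so each is at most $C \lVert R_3 \rVert$. On the overlaps $\lvert \xi \rvert \geq \gamma$, and \eqref{eq:Airy} gives
\begin{equation} \label{eq:soft}
  \lvert R_1 - R_3 \rvert \leq \frac{C}{n} \lVert R_3 \rVert \quad \text{on } U_1 \cap U_3, \qquad \lvert R_2 - R_3 \rvert \leq \frac{C}{n} \lVert R_3 \rVert \quad \text{on } (U_2 \cup U_4) \cap U_3.
\end{equation}

\paragraph{Around infinity in $S_-$}

On $U_4$ we remove the jump of $R_2$ along the real axis by setting
\begin{equation} \label{eq:R4}
  R_4(z) = R_2(z) - \frac{1}{\Pi(z)} \int_{b + \delta}^{\infty} k(z, x) e^{n(\g(x) - \ell)} d\nu(x).
\end{equation}
Here $e^{n(\g - \ell)} d\nu = R_1 \Pi e^{n\phi} dx/x$, with $x$ viewed in $S_+$, where $\Pi(x) = \bigO(x^a)$. Push the part $(b + \delta, b + 4\delta)$ of the path slightly upwards in $U_1$, keeping $\Re \phi \leq -\gamma$. Then $k(z, x)$ is bounded on the path for $z \in U_4$ with $\lvert z \rvert \leq b + 3\delta$. By Proposition \ref{prop:g}(b),
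\begin{equation} \label{eq:tail}
  \lvert R_2 - R_4 \rvert \leq C e^{-\gamma n} \lVert R_1 \rVert \quad \text{on } (U_2 \cup U_3) \cap U_4.
\end{equation}

The variable $Z = z^{\theta}$ maps $U_4$ conformally onto the exterior of a disk, and $i\Pi$ is analytic and nonzero on $U_4$ and real for real $s$. For $\lvert Z \rvert > b^{\theta}$ write $e^{n\g} = P(Z) + H(Z)$, where $P$ is a monic polynomial of degree $n$ and $H$ is analytic with $H(\infty) = 0$. By \eqref{eq:moments}, the divided difference $(P(Z) - P(x^{\theta}))/(Z - x^{\theta})$ has $\nu$-integral zero. Therefore
\[
  \frac{2\pi i \Pi}{\theta} e^{n\ell} R_4 = Z \int_0^{b + \delta} \frac{P(x^{\theta}) + H(Z)}{Z - x^{\theta}} d\nu(x) + Z \int_{b + \delta}^{\infty} \frac{H(Z) - H(x^{\theta})}{Z - x^{\theta}} d\nu(x).
\]
So $R_4$ is real for real $s$ and analytic on $U_4$, including $s = 1$. At that point $i\Pi = c^a \theta^{1/2}$, and the right-hand side equals $\int P(x^{\theta}) d\nu - \int_{b + \delta}^{\infty} e^{n\g} d\nu$. In Case I this gives
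\begin{equation} \label{eq:kappa}
  \kappa_n e^{-n\ell} = 2\pi \theta^{-1/2} c^a R_4 \big\rvert_{s = 1} + \bigO(e^{-\gamma n} \lVert R_1 \rVert).
\end{equation}

\subsection{Comparison with the model around $0$}

For $\lvert z \rvert \leq 2\delta$, let $R_1^0(z) = (X_0/W_0)(Nz)$ on $U_1 \cap \Omega$ and $R_2^0(z) = (Y_0/W_0)(Nz)$ on $U_2 \cap \Omega$. Both are real for real $s$. Since $\lvert \zeta(Nz) \rvert$ is comparable to $n \lvert s \rvert$, Lemma \ref{lem:model} gives
\begin{equation} \label{eq:R0}
  \lvert R_j^0 - \iota \rvert \leq \frac{C}{n \lvert s \rvert}, \qquad R_1^0 - R_2^0 = m_0(Nz) (R_2^0)^*.
\end{equation}
Let $\chi$ be a smooth function of $\lvert z \rvert$ that equals $1$ for $\lvert z \rvert \leq \delta$ and $0$ for $\lvert z \rvert \geq 2\delta$. The errors that we want to bound are
\begin{equation}
  D_j = R_j - \iota - \chi \cdot (R_j^0 - \iota) \quad (j = 1, 2), \qquad D_j = R_j - \iota \quad (j = 3, 4).
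\end{equation}

On the microscopic scale they are described by the pair
\begin{equation} \label{eq:XnYn}
  (X_n, Y_n)(z) = \lambda_n^{-1} e^{nV_2((z/N)^{\theta})} (X, Y)(z/N) - (X_0, Y_0)(z).
\end{equation}
This pair belongs to $\spaceV(\delta N)$. Indeed, condition (i) of Definition \ref{defn:V} follows from \eqref{eq:class}. Condition (ii) holds because the exponential factor is real on both rays and, in Case II, the terms $k(z, y)$ cancel. Condition (iii) follows from \eqref{eq:Cauchy_bound} and Lemma \ref{lem:model}. By \eqref{eq:matching}, for $\lvert z \rvert \leq \delta$ in $U_1 \cap \Omega$ and in $U_2 \cap \Omega$ respectively,
\begin{equation} \label{eq:dictionary}
  \frac{X_n}{W_0}(Nz) = e^{\Lambda} D_1 + (e^{\Lambda} - 1) R_1^0, \qquad \frac{Y_n}{W_0}(Nz) = e^{\Lambda} D_2 + (e^{\Lambda} - 1) R_2^0,
\end{equation}
and $\Lambda = \bigO(n^{-1})$ when $Nz$ is bounded. In the remaining part of $S_+$ we use
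\begin{equation} \label{eq:thin}
  \lvert X_n/W_0 \rvert \leq \lvert Y_n/W_0 \rvert + \lvert (Y_n/W_0)^* \rvert, \qquad 0 \leq \arg z \leq \epsilon,
\end{equation}
which follows from $X_n = Y_n + Y_n^*$ and $\lvert m_0 \rvert \leq 1$.

\subsection{The final estimate}

\begin{prop} \label{prop:main}
  The quantity $M = n^{-1} + \max_j \lVert D_j \rVert$ is $\bigO(n^{-1})$.
\end{prop}

\begin{proof}
  \emph{Step 1: gluing.} We show that
  \begin{equation} \label{eq:outer}
    \lvert D_j \rvert \leq \frac{CM}{n \lvert s \rvert} + \frac{C(1 + M)}{n} \quad \text{on } U_j \cap \Omega.
  \end{equation}
  Note that $M$ is finite and $\lVert R_j \rVert \leq C + M$. For $\lvert z \rvert \leq \delta$ the only overlap is $U_1 \cap U_2$. There \eqref{eq:lens} and \eqref{eq:R0} give
  \[
    D_1 - D_2 = m D_2^* + (m - m_0(Nz)) (R_2^0)^*.
  \]
  Both $m$ and $m_0(Nz)$ are $\bigO(e^{-\gamma n \lvert s \rvert})$, and their ratio is $e^{\Lambda^* - \Lambda}$ by \eqref{eq:matching}. Since $\lvert e^u - e^v \rvert \leq \lvert u - v \rvert \max(\lvert e^u \rvert, \lvert e^v \rvert)$, their difference is at most $C(\lvert s \rvert + n \lvert s \rvert^2) e^{-\gamma n \lvert s \rvert} \leq C n^{-1} e^{-\gamma n \lvert s \rvert/2}$. For $\lvert z \rvert > \delta$ we use \eqref{eq:lens}, \eqref{eq:soft}, \eqref{eq:tail} and \eqref{eq:R0}. After decreasing $\gamma$, we obtain on every $U_j \cap U_l \cap \Omega$
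  \begin{equation} \label{eq:overlap}
    \lvert D_j - D_l \rvert \leq
    \begin{cases}
      CM e^{-\gamma n \lvert s \rvert}, & \lvert z \rvert \leq \delta, \\
      C(1 + M)/n, & \lvert z \rvert > \delta.
    \end{cases}
  \end{equation}

  Let $\chi_1, \dotsc, \chi_4$ be a smooth partition of unity subordinate to the $U_j$, independent of $n$, and depending only on $\arg z$ near $s = 0$. Then $\lvert \nabla \chi_j \rvert \leq C/\lvert s \rvert$. Let $\chi_0$ be a fixed smooth function of $\lvert Nz \rvert$ that vanishes for $\lvert Nz \rvert \leq r_0$ and equals $1$ for $\lvert Nz \rvert \geq 2r_0$. Its gradient is $\bigO(n)$ and is supported where $\lvert s \rvert$ is comparable to $1/n$. The function $D = \chi_0 \sum_{j = 1}^4 \chi_j D_j$ is smooth on the $s$-sphere. It is analytic near $\infty$, and $D(\infty) = 0$. On $U_l \cap \Omega$,
  \[
    \bar{\partial} D = \bar{\partial} \chi_0 \sum_j \chi_j D_j + \chi_0 \sum_j (D_j - D_l) \bar{\partial} \chi_j + \chi_0 \sum_j \chi_j \bar{\partial} D_j.
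  \]
  By \eqref{eq:R0}, $\bar{\partial} D_j = \bigO(n^{-1})$. So $\bar{\partial} D$ is supported in a fixed disk, and $\lvert \bar{\partial} D \rvert \leq CM \lvert s \rvert^{-1} e^{-\gamma n \lvert s \rvert} + C(1 + M)/n$. The Cauchy-Pompeiu formula now gives
  \[
    \lvert D(s) \rvert \leq \frac{1}{\pi} \int_{\compC} \frac{\lvert \bar{\partial} D(t) \rvert}{\lvert s - t \rvert} d^2 t \leq CM \int_{\compC} \frac{e^{-\gamma n \lvert t \rvert}}{\lvert t \rvert \lvert s - t \rvert} d^2 t + \frac{C(1 + M)}{n}.
  \]
  Splitting the last integral at $\lvert t - s \rvert = \lvert s \rvert/2$, we see that it is at most $C/(n \lvert s \rvert)$. Where $\chi_0 = 1$, the difference $D_j - D$ is bounded by \eqref{eq:overlap}, and \eqref{eq:outer} follows. In the rest of $\Omega$ we have $n \lvert s \rvert \leq C$, and \eqref{eq:outer} follows from $\lvert D_j \rvert \leq M$.

  \emph{Step 2: rescaling.} Suppose that $nM \to \infty$ along a sequence of values of $n$ (and of $y$, in Case II). Then \eqref{eq:outer} becomes
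  \begin{equation} \label{eq:outer2}
    \frac{\lvert D_j \rvert}{M} \leq \frac{C}{n \lvert s \rvert} + o(1).
  \end{equation}
  By \eqref{eq:dictionary} and \eqref{eq:thin}, on every fixed annulus $r_0 \leq \lvert z \rvert \leq r$, the functions $X_n/M$ in $S_+$ and $Y_n/M$ in $S_-$ are bounded by $(C/\lvert \zeta \rvert + o(1)) \lvert W_0 \rvert$, with $C$ independent of $r$. By Lemma \ref{lem:compact}, a subsequence of $(X_n, Y_n)/M$ converges to an element of $\spaceV(\infty)$ that is $\bigO(\zeta^{-1} W_0)$ at infinity. By Proposition \ref{prop:Liouville}, the limit is zero.

  Using \eqref{eq:dictionary} again, we get $D_j/M \to 0$ uniformly for $r_0 \leq \lvert Nz \rvert \leq r$. For $\lvert Nz \rvert \geq r$ and large $n$ we have $n \lvert s \rvert \geq \gamma r^{1/\sigma}$, and \eqref{eq:outer2} applies. Altogether,
  \[
    1 = \frac{1}{nM} + \max_j \frac{\lVert D_j \rVert}{M} \leq C r^{-1/\sigma} + o(1).
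  \]
  This is false for large $r$.
\end{proof}

\section{Proof of main results} \label{sec:proof}

By Proposition \ref{prop:main}, \eqref{eq:dictionary} and \eqref{eq:thin}, $X_n = \bigO(n^{-1})$ on $S_+ \cap \{ \lvert z \rvert = r \}$ for every $r \geq r_0$. The function $z^{-a} X_n$ is analytic in the disk and real on the real axis, so the maximum principle gives
\begin{equation} \label{eq:final}
  z^{-a} X_n(z) = \bigO(n^{-1}) \quad \text{uniformly on compact subsets of } \compC.
\end{equation}
From now on $V$ is real analytic on $[0, \infty)$, and we take $V_1 = V$ and $V_2 = 0$ unless stated otherwise.

\paragraph{Proof of Theorem \ref{thm:pq}}

In Case I, for any potential of the form \eqref{eq:class}, \eqref{eq:XnYn} reads
\begin{equation} \label{eq:caseI}
  z^{-a} X_n(z) = (-1)^n C_n^{-1} e^{-nV_1(z/N)} p_n(z/N) - J_{a/\theta, 1/\theta}(z).
\end{equation}
Thus \eqref{eq:final} is \eqref{eq:p}.

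The substitution $x \mapsto x^{1/\theta}$ in \eqref{eq:biorthogonal} shows that $q_n$ is the polynomial $p_n$ of the ensemble in which $(\theta, a, V(x))$ is replaced by $(1/\theta, a/\theta, V(x^{1/\theta}))$. The new potential has the form \eqref{eq:class}, with $V_1 = 0$ and $V_2 = V$. Its equilibrium measure is the image of $\mu$ under $x \mapsto x^{\theta}$. So it is one-cut regular, with $(b, d_1)$ replaced by $(b^{\theta}, d_1/\theta)$. By \eqref{eq:constants} and \eqref{eq:Cn}, the constants $(c, \rho, N, C_n)$ become $(c^{\theta}, \theta\rho, N^{\theta}, \widetilde{C}_n)$. Now \eqref{eq:final} and \eqref{eq:caseI} for the new ensemble give \eqref{eq:q}. \qed

\paragraph{Proof of Lemma \ref{lem:kappa}}

In Case I, Proposition \ref{prop:main} gives $R_4 = 1 + \bigO(n^{-1})$ and $\lVert R_1 \rVert = \bigO(1)$. Insert these in \eqref{eq:kappa}. \qed

\paragraph{Proof of Theorem \ref{thm:kernel}}

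In Case II, \eqref{eq:XnYn} reads
\[
  X_n(x) = \frac{x}{N} K_n \left( \frac{x}{N}, \frac{y}{N} \right) - \theta x^a \int_0^1 J_{a/\theta, 1/\theta}(xu) J_{a, \theta}((yu)^{\theta}) u^{\alpha} du.
\]
Thus \eqref{eq:final} is \eqref{eq:limit_kernel}, for every one-cut regular $V$.

It remains to check that \eqref{eq:growth} and \eqref{eq:convex} imply one-cut regularity. We build $\mu$ as a mixture of equilibrium measures of intervals, as Buyarov and Rakhmanov \cite{Buyarov-Rakhmanov99} did for $\theta = 1$.

Take the map \eqref{eq:map} with $b = 1$, and let $G = z \frac{d}{dz} \log(s - 1) = s/(s - \sigma)$. The function $\psi_0(x) = -\Im G(x)/(\pi x)$ is positive on $(0, 1)$. At the two ends it is asymptotic to positive multiples of $x^{-1/(1 + \theta)}$ and $(1 - x)^{-1/2}$. Also $G$ is real for real $s$, and it equals $1$ at $s = \infty$ and $-\theta$ at $s = 1$. Apply Cauchy's formula to $G/z$ on $S_+$ in the variable $z$, and to $G/z^{\theta}$ on $S_-$ in the variable $z^{\theta}$, both extended by reflection. We find that $\psi_0$ is a probability density whose $g$-functions satisfy $z g_0' = G$ on $S_+$ and $z \g_0' = -G$ on $S_-$.

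Hence the potential $L_0 = \Re(g_0 + \g_0)$ is constant on $(0, 1]$. For $x > 1$ it equals that constant plus $\log \frac{s_+ - 1}{s_- - 1}$, where $1 < s_- < \sigma < s_+$ are the preimages of $x$. In particular $L_0' > 0$ there. For integers $j \geq 1$, changing variables to $s$ gives
\begin{align*}
  \int_0^1 x^j \psi_0(x) dx = {}& \frac{1}{2\pi i} \oint_{\lvert s \rvert = 2} \frac{z^j ds}{s - 1} = c^j \binom{j\sigma}{j}, \\
  \int_1^{\infty} x^{-j} L_0'(x) dx = {}& \int_1^{\infty} \frac{z^{-j} ds}{s - 1} = c^{-j} \frac{\Gamma(j) \Gamma(j/\theta)}{\Gamma(j\sigma)}.
\end{align*}
The product of these two numbers is $(1 + \theta)/j$. Put $Q(x) = xV'(x)$. We claim that
\begin{equation} \label{eq:Abel}
  Q(x) = \int_0^x \frac{x}{t} L_0' \left( \frac{x}{t} \right) u(t) dt, \qquad \text{where} \qquad u(t) = \frac{1}{1 + \theta} \int_0^1 v Q'(tv) \psi_0(v) dv.
\end{equation}
The product formula proves this when $Q$ is replaced by $x^j$. Since $Q(0) = 0$, the claim follows by approximating $Q'$ uniformly on $[0, x]$ by polynomials.

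By \eqref{eq:convex}, $u$ is continuous on $[0, \infty)$ and positive on $(0, \infty)$. By \eqref{eq:growth}, the increasing function $Q$ is unbounded, so $\int_0^t u = (1 + \theta)^{-1} \int_0^1 Q(tv) \psi_0(v) dv \to \infty$ as $t \to \infty$. Choose $b$ with $\int_0^b u = 1$, and define the probability density
\[
  \psi(x) = \int_x^b \psi_0(x/t) u(t) \frac{dt}{t}, \qquad 0 < x < b.
\]
It is continuous and positive. The behaviour of $\psi_0$ at its ends gives \eqref{eq:psi}, with $d_1$ and $d_2$ positive multiples of $\int_0^b t^{-1/\sigma} u(t) dt$ and $u(b)$. Let $L$ be the sum of the two integrals in \eqref{eq:EL} for this density. Then $xL'(x)$ is the first integral in \eqref{eq:Abel}, cut off at $t = \min(x, b)$. So $L' = V'$ on $(0, b)$ and $L' < V'$ on $(b, \infty)$. Therefore $\psi \, dx$ satisfies \eqref{eq:EL}, with strict inequality for $x > b$, and $V$ is one-cut regular. \qed

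\end{document}
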